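\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\Cb}{C_{\mathrm{b}}}
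\newcommand{\tn}[1]{{\vert\kern-0.25ex\vert\kern-0.25ex\vert #1\vert\kern-0.25ex\vert\kern-0.25ex\vert}}
\title{Wong-Zakai approximation of density functions\\ by fractional random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We drive an ordinary differential equation by a rescaled fractional random walk, such as the partial sums of an ARFIMA process, with Hurst parameter $H\in(1/4,1)$, $H\ne1/2$. Under H\"ormander's condition at the starting point, the solution at a fixed time converges in total variation to the solution of the corresponding fractional rough differential equation, at every rate below $\min(1/2,4H-1)$. This exponent cannot be improved. Apart from a part of negligible mass, the law has a density, which converges with its derivatives at the same rate. Only moment conditions are imposed on the innovations of the walk. They may be coin tosses, in which case the analogous statement for $H=1/2$ is false.
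\end{abstract}

\section{Introduction}

Let $V_0,\dots,V_d$ be $\Cb^\infty$ vector fields on $\R^\ell$ and let $w$ be a $d$-dimensional fractional Brownian motion (fBM) with Hurst parameter $H\in(1/4,1)$. We study the law of $y_1$, where $y$ solves the rough differential equation (RDE)
\begin{equation}\label{rde}
dy_t=\sum_{i=1}^dV_i(y_t)\,dw^i_t+V_0(y_t)\,dt,\qquad y_0=0 .
\end{equation}
For a possibly empty word $I=(i_1,\dots,i_k)$ in the letters $0,\dots,d$, put
$V_{I,i}=[V_{i_1},[\cdots[V_{i_k},V_i]\cdots]]$. H\"ormander's condition at the starting point reads
\begin{equation}\tag{H}
\text{the vectors $V_{I,i}(0)$, with $I$ arbitrary and $1\le i\le d$, span $\R^\ell$.}
\end{equation}
It implies that $y_1$ has a smooth density $p$ (see \cite{bh,chlt}).

A Wong-Zakai approximation replaces $w$ by a path $X(n)$ which is linear between consecutive multiples of $1/n$:
\begin{equation}\label{ode}
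dy(n)_t=\sum_{i=1}^dV_i(y(n)_t)\,dX(n)^i_t+V_0(y(n)_t)\,dt,\qquad y(n)_0=0 .
\end{equation}
Inahama \cite{ina} asked whether $p$ can be recovered from $y(n)_1$. He took $H\le1/2$ and let $X(n)$ interpolate $w$ itself. Assuming that $y_1$ is non-degenerate in Malliavin's sense, he proved
\begin{equation}\label{inahama}
\sup_z\bigl|\E[\varphi_{n^{-\delta}}(y(n)_1-z)]-p(z)\bigr|=O\bigl(n^{-((2H-\frac12-\ve)\wedge\delta)}\bigr),
\end{equation}
where $\varphi_\rho$ is the centered normal density with covariance $\rho^2\mathrm{Id}$. The proof uses Malliavin calculus and needs $X(n)$ to be Gaussian.

As a model, however, \eqref{rde} is meant to describe any system whose noise resembles fBM on large scales. So one would like to know whether the density $p$ is universal too. For $H=1/2$ the answer depends on the fine structure of the noise. If $X(n)$ is a simple random walk, then $y(n)_1$ takes finitely many values and its total variation distance from $y_1$ is always $1$. We show that this obstruction disappears for fractional random walks.

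Here is the basic case of our result. (Theorem \ref{main} is the complete version and covers ARFIMA processes.) Let $(\xi_j)_{j\in\Z}$ be i.i.d.\ vectors in $\R^d$, called the innovations, such that
\begin{equation}\label{xi}
\E[\xi_0]=0,\qquad \E[\xi_0\otimes\xi_0]=\mathrm{Id},\qquad \E[|\xi_0|^q]<\infty\quad\text{for all }q .
\end{equation}
Put $\alpha=H-\frac12$. Let $c_H>0$ be the constant in the Mandelbrot-Van Ness representation
$w_t=c_H\int_\R\{(t-u)_+^\alpha-(-u)_+^\alpha\}dB_u$, where $x_+^\alpha=0$ for $x\le0$. Its discrete counterpart is
\begin{equation}\label{mvn}
X(n)_{k/n}=c_Hn^{-H}\sum_{j\in\Z}\{(k-j)_+^\alpha-(-j)_+^\alpha\}\,\xi_j .
\end{equation}

\begin{theorem}\label{simple}
Let $H\in(1/4,1)$, $H\neq1/2$, and let $X(n)$ be given by \eqref{mvn}. Assume {\rm (H)} and \eqref{xi}. Then, for every $\kappa<\min(1/2,\,4H-1)$,
\[
\TV(y(n)_1,y_1):=\sup_{A\ \mathrm{Borel}}\bigl|\PP(y(n)_1\in A)-\PP(y_1\in A)\bigr|=O(n^{-\kappa}).
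\]
\end{theorem}

\begin{remark}
The full theorem also gives convergence of densities and their derivatives, and \eqref{inahama} with the exponent $\kappa\wedge2\delta$. If (H) is replaced by almost sure invertibility of the Malliavin matrix, we still obtain convergence in total variation, without a rate.
\end{remark}

For $H=1/2$, local limit theorems and total variation estimates for non-Gaussian schemes are found in \cite{km,br,rey}. The closest to ours is Rey's theorem \cite{rey}, which gives the rate $1/2$ under (H). In these works the innovations have a density, or satisfy Doeblin's condition, and this supplies the variables in which one integrates by parts.

For $H\ne1/2$, the invariance principle for the noise goes back to Davydov \cite{dav}. Convergence in law of the solutions was proved in \cite{bnrt,brt} for Poisson and random walk approximations of Liouville fBM with $H\in(1/3,1/2)$; see also \cite{kel}. We know of no earlier result on densities or total variation in this setting. For Gaussian noise the exponent $4H-1$ is already known. It is the weak rate obtained in \cite{llt} for the Euler scheme with $H\in(1/3,1/2)$, and it appears for expected signatures in \cite{hub}.

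The main point of our proof is that the innovations before time $0$ act on the path like continuous random variables. For a scalar series with power-law coefficients this is a classical observation of Wintner \cite{win}, which Chulaevsky \cite{chu} applied to random operators. There the characteristic function is an explicit product. Ours is that of a nonlinear functional of a whole path, and it must be estimated at all frequencies, including those exponentially large in $n$. We do this with three ingredients.
{\rm (i)}~The law of $X(n)$ is almost invariant under a smoothing in the direction of an old innovation (Lemma \ref{key}).
{\rm (ii)}~By positivity of a Hankel form, the solution is sensitive to such directions if the Laplace transform of its derivative is not too small (Lemma \ref{dir}).
{\rm (iii)}~Under (H), this Laplace transform is very rarely small (Proposition \ref{nondeg}).

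Section 2 collects what we need from rough path theory. Section 3 introduces fractional random walks and couples them with fBM. Section 4 treats smooth test functions. Ingredient (iii) is proved in Section 5, and (i) and (ii) in Section 6. Section 7 contains the main theorem and a discussion of its sharpness.

\medskip\noindent
{\bf Notation:}~Throughout, $H\in(1/4,1)\setminus\{1/2\}$ and
\[
\alpha=H-\tfrac12,\qquad \bar H=H\wedge\tfrac12,\qquad \kappa_H=\tfrac12\wedge(4H-1).
\]
\begin{itemize}
\item We write $\sigma=[V_1,\dots,V_d]$ and $x_{s,t}=x_t-x_s$. The standard basis of $\R^d$ is $(\be_i)$.
\item $\|h\|_{1,[s,t]}$ is the total variation of a path $h$ on $[s,t]$. We put $\|h\|_1=\|h\|_{1,[0,1]}$ and $\|h\|_2=(\int_0^1|\dot h|^2dt)^{1/2}\ge\|h\|_1$.
\item $E_n$ is the space of $\R^d$-valued paths starting at $0$ which are linear on each cell $[k/n,(k+1)/n]$, $0\le k<n$. It is a Euclidean space with the norm $\|\cdot\|_2$.
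\item $O(n^{-\infty})$ means $O(n^{-A})$ for every $A$. The positive constants $c,C$ do not depend on $n\ge2$ and may change at each occurrence.
\end{itemize}

\section{Preliminaries from rough path theory}

Fix $\gamma\in(1/4,\bar H)$ with $\gamma\ne1/3$. All rough paths (RPs) are geometric of roughness $1/\gamma$, so they have at most three levels $\mathbf x^k$. A Lipschitz path is identified with its natural lift. We write $\tn{x}_{[s,t]}$ for the homogeneous $1/\gamma$-variation norm, whose $1/\gamma$-th power is a control. The inhomogeneous $1/\gamma$-variation distance is $d_{[s,t]}$, and the inhomogeneous $\gamma$-H\"older distance on $[0,1]$ is $d_\gamma$.

Let $N(x)$ be the least number of intervals in a partition of $[0,1]$ such that $\tn x\le1$ on each of them. We measure the size of $x$ by
\[
M(x)=\sup_{s<t}\frac{\tn{x}_{[s,t]}}{(t-s)^\gamma}+\exp N(x).
\]
Since $M(x)\ge2$, constant factors can be absorbed into powers of $M(x)$.

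\subsection{Estimates for flows}

We use two standard facts (see \cite[Chapters 9--11]{fv}).
\begin{enumerate}
\item[{\bf (a)}] For $h$ of finite variation, the translation $x+h$ and the pairing $(x,h)$ are locally Lipschitz in $x$ and $h$. Their homogeneous norms on $[s,t]$ are at most $C(\tn x_{[s,t]}+\|h\|_{1,[s,t]})$.
\item[{\bf (b)}] Let $\Phi^z$ be the flow over $[s,t]$ of an RDE $dy=W(y)dz$ with $W\in\Cb^\infty$. If $\tn z_{[s,t]},\tn{\hat z}_{[s,t]}\le B$, then
\[
\|\Phi^z-\Phi^{\hat z}\|_{\Cb^k}\le Cd_{[s,t]}(z,\hat z),\qquad
\|\Phi^z-\id-Wz_{s,t}\|_{\Cb^k}\le C\tn z_{[s,t]}^2,
\]
with $C=C(B,k,W)$. These are Lyons' continuity theorem and the Euler estimate for the RDE together with its variational equations. Time reversal gives the corresponding bounds for inverse flows.
\end{enumerate}
From (a) and the superadditivity of controls,
\begin{equation}\label{Mcomp}
\begin{aligned}
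M(\hat x)&\le M(x)^C&&\text{if } d_\gamma(x,\hat x)\le1,\\
M(x+h)&\le M(x)^C+CB&&\text{if } \|h\|_{1,[s,t]}\le 1\wedge B(t-s)^\gamma\text{ for all }s<t.
\end{aligned}
\end{equation}

Let $\Phi^x_{s,t}$ be the flow of \eqref{rde} driven by $x$, and put $F(x)=\Phi^x_{0,1}(0)$. With $y_s=\Phi^x_{0,s}(0)$, $J_s=\nabla\Phi^x_{0,s}(0)$ and $K_s=J_s^{-1}$, we have
\begin{equation}\label{DF}
DF(x)\la h\ra=\int_0^1\phi^x_s\,dh_s,\qquad \phi^x_s:=J_1K_s\sigma(y_s).
\end{equation}

\begin{lemma}\label{flow}
For $k\ge0$ and $l\ge1$ there is a constant $C$ with the following properties.
\begin{enumerate}
\item[{\rm (i)}] $\|(\Phi^x_{s,t})^{\pm1}-\id\|_{\Cb^k}\le M(x)^C$ and $\|\Phi^x_{s,t}-\id-\sigma x_{s,t}\|_{\Cb^k}\le M(x)^C(t-s)^{2\gamma}$.
\item[{\rm (ii)}] If $\|h\|_1\le1$, the derivatives with respect to the driver satisfy
\[
\|D^l\Phi^{x+h}_{s,t}\la h_1,\dots,h_l\ra\|_{\Cb^k}\le M(x)^C\|h_1\|_1\cdots\|h_l\|_1 .
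\]
\item[{\rm (iii)}] $\sup_s|\phi^x_s-\phi^{\hat x}_s|\le (M(x)M(\hat x))^Cd_\gamma(x,\hat x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard time as a component of the driver. The flow is a composition of at most $N(x)$ maps to which (b) applies, so the chain rule gives the first bound in (i). The second follows from (b) if $M(x)(t-s)^\gamma\le1$, and from the first otherwise.

For (ii), let $\|h_i\|_1=1$. Add constant state variables $u_1,\dots,u_l$, and add the terms $\beta(u_i)\sigma(y)dh_i$ to the equation, where $\beta\in\Cb^\infty$ and $\beta(u)=u$ on $[-1,1]$. The derivatives in (ii) are spatial derivatives of this extended flow. By (a), the proof of (i) applies to it.

For (iii), refine the partitions for $x$ and $\hat x$ to a common one. Then replace the maps one at a time, using (b).
\end{proof}

\subsection{Gaussian rough paths}

Denote by $x[m]\in E_m$ the piecewise linear interpolation of a path $x$.

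\begin{proposition}\label{gauss}
Let $Z$ be a continuous centered Gaussian process with $Z_0=0$ and i.i.d.\ components. Suppose that its first component satisfies
\begin{equation}\label{cov}
\bigl\|\,u\mapsto\E[Z^1_{s,t}Z^1_u]\,\bigr\|_1\le B(t-s)^{2\bar H},\qquad s<t .
\end{equation}
Then $Z$ has a canonical lift. For $q<\infty$, $\gamma'<\bar H$ and $k\le1/\gamma$,
\[
\|\mathbf Z^k_{s,t}\|_{L^q}\le C(t-s)^{k\gamma'},\qquad
\|\mathbf Z^k_{s,t}-\mathbf Z[m]^k_{s,t}\|_{L^q}\le Cm^{-c},\qquad
\|M(Z)\|_{L^q}\le C .
\]
Here $c=c(H)>0$, and $C$ depends on $Z$ only through $B$.
\end{proposition}

\begin{proof}
Put $\rho=1/(2\bar H)<2$. By \eqref{cov}, the mixed $(1,\rho)$-variation of the covariance on $[s,t]^2$, and hence its $\rho$-variation, is at most $B(t-s)^{1/\rho}$. The first two estimates and the moments of the H\"older norm are therefore given by \cite[Theorems 15.33 and 15.42]{fv}. By \cite[Theorem 1.1]{fggr}, the Cameron-Martin space embeds into the paths of finite $(\bar H+\frac12)^{-1}$-variation, with a constant depending only on $B$. As $\gamma+\bar H+\frac12>1$, the tail estimate of \cite{cll} yields $\PP(N(Z)>m)\le C\exp(-c'm^{1+2\bar H})$, with constants depending on $Z$ only through $B$.
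\end{proof}

\section{Fractional random walk}

\begin{definition}\label{kernel}
A real sequence $(b_j)_{j\in\Z}$ with $b_j=0$ for $j\le0$ is a \emph{fractional kernel} if, as $j\to\infty$,
\begin{equation}\label{K}
b_j=c_Hj^\alpha(1+O(1/j)),\qquad b_{j+1}-b_j=a(j)+O(e^{-cj}),
\end{equation}
where
\[
a(z)=\int_0^{x_0}e^{-zx}x^{-\alpha}\psi(x)\,dx
\]
for some $x_0>0$ and some real Lipschitz function $\psi$ without zeros on $[0,x_0]$. We extend $b$ to $\R$ by linear interpolation. Given innovations satisfying \eqref{xi}, the rescaled \emph{fractional random walk} is
\[
X(n)=\sum_{j<n}h_j\xi_j\in E_n,\qquad h_j(t)=n^{-H}\{b(nt-j)-b(-j)\}.
\]
We write $G(n)$ for the same walk with standard normal innovations $g_j$.
\end{definition}

\begin{example}
(1) The kernel $b_j=c_Hj_+^\alpha$ of \eqref{mvn} is fractional, because for $j\ge1$
\[
(j+1)^\alpha-j^\alpha=\frac{\alpha}{\Gamma(1-\alpha)}\int_0^\infty e^{-jx}(1-e^{-x})x^{-1-\alpha}dx .
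\]
(2) An ARFIMA process \cite{hos} is a moving average whose coefficients satisfy $\sum_{j\ge0}a_jz^j=(1-z)^{-\alpha}R(z)$. Here $R$ is a real rational function with no pole in the closed unit disc, normalized by $R(1)=c_H\Gamma(1+\alpha)$. Its partial sums correspond to $b_j=a_0+\dots+a_{j-1}$. Deforming Cauchy's integral around the cut $[1,e^{x_0}]$, with $x_0$ small, gives \eqref{K} with
$x^{-\alpha}\psi(x)=\pi^{-1}\sin(\pi\alpha)(e^x-1)^{-\alpha}R(e^x)$.
\end{example}

Let $\triangle f(x)=f(x+1)-f(x)$. The two relations in \eqref{K} force $\Gamma(1-\alpha)\psi(0)=\alpha c_H$. Hence
\begin{equation}\label{diffb}
\triangle b_j=O(j^{\alpha-1}),\qquad \triangle^2b_j=c_H\alpha(\alpha-1)j^{\alpha-2}+O(j^{\alpha-3}).
\end{equation}
The first of these gives
\begin{equation}\label{hj}
\begin{gathered}
\|h_j\|_1\le Cn^{-\bar H},\qquad \|h_j\|_{1,[s,t]}\le C(t-s)^H\qquad(j<n),\\
\|h_{-j}\|_1\le Cn^{-1/2}\min\{(j/n)^{\alpha\wedge0},(j/n)^{\alpha-1}\}\qquad(j\ge1).
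\end{gathered}
\end{equation}
Burkholder's inequality, applied on each cell, also gives
\begin{equation}\label{tail}
\Bigl\|\,\bigl\|\textstyle\sum_{j<-m}h_j\xi_j\bigr\|_1\Bigr\|_{L^q}\le C_q(n/m)^{1-H}.
\end{equation}
We put $n_*=\lceil n^{2/(1-H)}\rceil$. For $m=n_*$ the right side is $O(1/n)$.

\subsection{Covariance}

Let $r(k)=\sum_j\triangle b_j\triangle b_{j+k}$ and
\[
c_n(s,t)=n^{2-2H}r(\lfloor ns\rfloor-\lfloor nt\rfloor),\qquad s,t\in\R.
\]
On $[0,1]^2$ this is the covariance of each component of $\dot G(n)$.

\begin{lemma}\label{covlem}
Put $\beta=\min(\frac52-H,\,3-2H)>1$. Then
\begin{equation}\label{cn}
|c_n(s,t)-c_{2n}(s,t)|\le \frac{Cn^{2-2H}}{(1+n|t-s|)^{\beta}},\qquad
\int_\R(c_n-c_{2n})(s,t)\,dt=0 .
\end{equation}
The processes $G(n)$ and $w$ satisfy \eqref{cov} with $B$ independent of $n$. They can be coupled so that $\sup_t\|G(n)_t-w_t\|_{L^q}\le C_qn^{-H}$.
\end{lemma}

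\begin{proof}
Put $\bar b(x)=b_{\lceil x\rceil}$, $b^0(x)=c_Hx_+^\alpha$ and $\epsilon=\bar b-b^0$. For $x\ge1$ we have $\epsilon(x)=O(x^{\alpha-1})$ and $\triangle^2\epsilon(x)=O(x^{\alpha-3})$. In particular $\epsilon\in L^2(\R)$. Take $g_j=B_{j+1}-B_j$ and
\[
S_k=\int\{\bar b(k-u)-\bar b(-u)\}dB_u,\qquad W_t=\int\{b^0(t-u)-b^0(-u)\}dB_u .
\]
Then $S_k-W_k$ is Gaussian and bounded in $L^2$. Since $G(n)_{k/n}=n^{-H}S_k$, the choice $w_t=n^{-H}W_{nt}$ is the required coupling.

Summation by parts gives $r(k)=-\int\bar b(x)\triangle^2\bar b(x+k-1)dx$. The same formula with $b^0$ gives the covariance $r^0(k)$ of the increments of $W$. So, for $k\ge2$,
\[
|r(k)-r^0(k)|\le C\int_0^\infty\{|\epsilon(x)|(x+k)^{\alpha-2}+x^\alpha(x+k)^{\alpha-3}\}dx\le C(k^{\alpha-2}+k^{2\alpha-2}).
\]
Thus $r(k)=H(2H-1)k^{2H-2}+O(k^{-\beta})$. This proves the inequality in \eqref{cn}, and also $|c_n(s,t)|\le C|t-s|^{2H-2}$.

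Let $v(m)=\mathrm{Var}(S^1_m)-m^{2H}=O(m^H)$. The sums $\sum_{|k|<m}(r-r^0)(k)=v(m)-v(m-1)$ converge, and their limit is $0$ because $v(m)=o(m)$. It follows that, for fixed $n$ and $s$,
\begin{equation}\label{row}
\int_{|t-s|<T}c_n(s,t)\,dt=2HT^{2H-1}+o(1)\qquad(T\to\infty).
\end{equation}
This proves the identity in \eqref{cn}.

For $G(n)$, the left side of \eqref{cov} is $\int_0^1|\int_s^tc_n(u,v)dv|du$. The pointwise bound on $c_n$ suffices if $H>1/2$. If $H<1/2$, it suffices for $u\notin[s,t]$. For $u\in(s,t)$ we first use \eqref{row} to replace $\int_s^t$ by $-\int_{\R\setminus[s,t]}$, and then apply it. Letting $n\to\infty$ gives \eqref{cov} for $w$.
\end{proof}

\subsection{Coupling with fractional Brownian rough path}

For $-\infty\le j\le n$, let $X^{(j)}=\sum_ih_i\zeta_i$, where the $\zeta_i$ are independent, distributed as $\xi_0$ for $i\ge j$, and standard normal for $i<j$. Thus $X^{(-\infty)}=X(n)$ and $X^{(n)}=G(n)$.

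\begin{proposition}\label{couple}
There is $c>0$ such that, for every $A$, each $X^{(j)}$ can be coupled with $w$ so that
\[
\PP\bigl(d_\gamma(X^{(j)},w)>n^{-c}\bigr)\le C_An^{-A}.
\]
Hence $\sup_j\PP(M(X^{(j)})>n^\eta)=O(n^{-\infty})$ for every $\eta>0$.
\end{proposition}

\begin{proof}
Write $X=X^{(j)}$ and let $q$ be large.

\emph{Step 1.} Let $P$ be a polynomial of degree at most three in finitely many $\zeta_i$, of degree at most two in each vector $\zeta_i$. We claim that
\begin{equation}\label{poly}
\|P(\zeta)\|_{L^q}\le C_q\|P(g)\|_{L^2}.
\end{equation}
Expand $P$ in products, over distinct indices $i$, of the centered factors $\zeta_i^k$ and $\zeta_i^k\zeta_i^l-\delta_{kl}$ ($k\le l$). Grouping the products by their largest index gives martingale differences. Three applications of Burkholder's inequality bound $\|P(\zeta)\|_{L^q}^2$ by a multiple of the sum of the squared coefficients. For normal variables the products are orthogonal and have norm at least one. This proves \eqref{poly}.

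The second and third levels of $\log\mathbf X_{s,t}$ and $\log\mathbf X[m]_{s,t}$ are homogeneous polynomials in $\zeta$ of degrees two and three. They vanish when only one $\zeta_i$ is non-zero, since the path then moves on a line. So they contain no monomial in a single $\zeta_i$. Therefore \eqref{poly} applies to them and to their differences, after truncating the series for $X$ and passing to the limit. By Proposition \ref{gauss} for $G(n)$ and H\"older's inequality,
\begin{equation}\label{momX}
\|\mathbf X^k_{s,t}\|_{L^q}\le C(t-s)^{k\gamma'},\qquad
\|\mathbf X^k_{s,t}-\mathbf X[m]^k_{s,t}\|_{L^q}\le Cm^{-c}.
\end{equation}

\emph{Step 2.} By \cite[Theorem 4]{gz}, any $m$ i.i.d.\ vectors satisfying \eqref{xi} can be coupled with i.i.d.\ standard normal ones so that the maximal difference of their partial sums has $L^q$-norm at most $C_qm^{1/q}$. We apply this to the non-normal $\zeta_i$ with $-n_*\le i<n$, and take $g_i=\zeta_i$ for the normal ones. By \eqref{diffb}, the sequence $i\mapsto h_i(t)$ has total variation at most $Cn^{-\bar H}$. Summation by parts, \eqref{tail} and Lemma \ref{covlem} now give a coupling with
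\[
\sup_t\|X_t-w_t\|_{L^q}\le Cn^{-\bar H}n_*^{1/q}\le Cn^{-1/4}.
\]

\emph{Step 3.} It follows that $\|\mathbf X[m]^k_{s,t}-\mathbf w[m]^k_{s,t}\|_{L^{q/3}}\le Cm^3n^{-1/4}$. Taking $m=\lceil n^{1/16}\rceil$, we get $\|\mathbf X^k_{s,t}-\mathbf w^k_{s,t}\|_{L^{q/3}}\le Cn^{-c}$. Interpolation with the first bound in \eqref{momX} turns this into $Cn^{-c}(t-s)^{k\gamma''}$, where $\gamma''>\gamma$ and the new $c>0$ do not depend on $q$. Kolmogorov's criterion for RP distances \cite[Theorem A.13]{fv} and Markov's inequality prove the first assertion. The second follows from \eqref{Mcomp} and the moments of $M(w)$.
\end{proof}

\section{Weak error for smooth test functions}

\begin{proposition}\label{weak}
For every $\kappa<\kappa_H$ there is $C$ such that, for all $f\in\Cb^\infty(\R^\ell)$,
\[
|\E[f(y(n)_1)]-\E[f(y_1)]|\le C\|f\|_{\Cb^4}\,n^{-\kappa}.
\]
\end{proposition}

In this section $\|f\|_{\Cb^4}\le1$, $\Psi=f\circ F$, and $n$ is large. We use Lindeberg's method. When $H<1/2$, the bound $\|h_j\|_1\le Cn^{-H}$ would only give the error $n^{1-3H}$. The next lemma gains another factor $n^{-\gamma}$ from the fact that $h_j$ quickly retraces its initial rise.

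\begin{lemma}\label{spike}
There are numbers $\ve_j\ge0$ with $\sum_{j<n}\ve_j\le C(n^{-1/2}+n^{1-3H-\gamma})\log n$ such that
\[
|\partial_u^3\Psi(x+uh_jv)|\le M(x)^C\ve_j
\]
for all $x\in E_n$, all unit vectors $v\in\R^d$ and all $|u|\le n^{1/4}$.
\end{lemma}

\begin{proof}
If $H>1/2$ or $j<0$, take $\ve_j=\|h_j\|_1^3$ and use Lemma \ref{flow}. By \eqref{hj} these terms sum to $O(n^{-1/2})$, as $3\alpha>-1$.

Let $H<1/2$ and $0\le j<n$. Choose a smooth $\vartheta$ equal to $0$ on $(-\infty,1/2]$ and to $1$ on $[1,\infty)$. Put
\[
\Theta_0=h_j,\qquad \Theta_r(t)=h_j(t)\,\vartheta(2^{-r}(nt-j))\quad(r\ge1).
\]
Then $\|\Theta_r\|_1\le Cm_r$ with $m_r=n^{-H}2^{r\alpha}$. Moreover $\Theta_r=\Theta_{r+1}$ off the interior of $I_r=[j/n,(j+2^{r+1})/n]$. Let $r_0\ge0$ be the least $r$ with $2^{r+1}>n-j$.

Fix $r<r_0$. As in the proof of Lemma \ref{flow}, treat $\bar u=um_r\in[-1,1]$ as a state variable. The extra driver is $\Theta_r/m_r$ or $\Theta_{r+1}/m_r$, whose variation is bounded. The two extended flows agree before and after $I_r$. If the drivers $x$ and $t$ were switched off on $I_r$, they would agree across $I_r$ as well. Indeed, a single vector field would remain, and the two extra drivers have the same increment over $I_r$.

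By (a) and (b), the two flows across $I_r$ therefore differ in $\Cb^3$ by at most $M(x)^C|I_r|^\gamma$. (If $\tn x_{I_r}>1$, this follows from the bounds on each flow.) Composing with the flows before and after $I_r$, we get
\[
\bigl|\partial_u^3\{\Psi(x+u\Theta_rv)-\Psi(x+u\Theta_{r+1}v)\}\bigr|\le M(x)^Cm_r^3|I_r|^\gamma .
\]
Lemma \ref{flow} bounds the remaining term $\partial_u^3\Psi(x+u\Theta_{r_0}v)$ by $M(x)^Cm_{r_0}^3$. So we may take
\[
\ve_j=m_{r_0}^3+\sum_{r<r_0}m_r^3|I_r|^\gamma\le Cn^{-3H}(n-j)^{3\alpha}+C(n^{-3H-\gamma}+n^{-3/2})\log n .
\]
Summation over $j$ finishes the proof.
\end{proof}

\begin{lemma}\label{doubling}
We have $|\E\Psi(G(n))-\E\Psi(G(2n))|\le C(n^{-1/2}+n^{1-2H-2\gamma})\log n$.
\end{lemma}

\begin{proof}
For scalar paths $h,h'$ we have $D^2\Psi(x)\la h\be_i,h'\be_i\ra=\iint\psi_i(s,t)dh_sdh'_t$. The kernel $\psi_i$ is symmetric, and for $s\le t$
\[
\psi_i(s,t)=\partial_u\partial_v\big|_{u=v=0}\,f\bigl(\Phi^x_{t,1}\circ e^{vV_i}\circ\Phi^x_{s,t}\circ e^{uV_i}\circ\Phi^x_{0,s}(0)\bigr).
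\]
Take $G(n)$ and $G(2n)$ independent and put $Z=\sqrt\theta\,G(n)+\sqrt{1-\theta}\,G(2n)$. This process satisfies \eqref{cov} uniformly in $n$ and $\theta$. Let $k_\theta(s,t)=\sum_i\E[\psi_i(s,t)]$, evaluated at $x=Z$. It is uniformly bounded, and Gaussian interpolation gives
\begin{equation}\label{interp}
\E\Psi(G(n))-\E\Psi(G(2n))=\frac12\int_0^1d\theta\iint_{[0,1]^2}k_\theta(s,t)(c_n-c_{2n})(s,t)\,ds\,dt .
\end{equation}

The quantities $\psi_i(s,s)$ and $\psi_i(t,t)$ are obtained from $\psi_i(s,t)$ by moving one exponential across $\Phi^x_{s,t}$. All three coincide if $\Phi^x_{s,t}$ is replaced by the identity. Taylor's formula in $\Phi^x_{s,t}-\id$ and Lemma \ref{flow} thus give
\[
\psi_i(s,t)-\psi_i(s,s)=\sum_{l=1}^d\Gamma_l(x)\,x^l_{s,t}+O\bigl(M(x)^C(t-s)^{2\gamma}\bigr),
\]
and likewise with $\psi_i(t,t)$. The coefficients $\Gamma_l$ are built from $\Phi^x_{0,s}$, $\Phi^x_{t,1}$, the vector fields and at most three derivatives of $f$. Hence $|D\Gamma_l(x)\la h\ra|\le M(x)^C\|h\|_1$. By Gaussian integration by parts and \eqref{cov},
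\[
|\E[\Gamma_l(Z)Z^l_{s,t}]|=\bigl|\E\bigl[D\Gamma_l(Z)\la\E[Z^l_{s,t}Z_\cdot]\ra\bigr]\bigr|\le C(t-s)^{2\bar H}.
\]
So $|k_\theta(s,t)-k_\theta(s,s)|\le C|t-s|^{2\gamma}$ for all $s,t$.

In \eqref{interp}, write $k_\theta(s,t)$ as this difference plus $k_\theta(s,s)$. In the second term, \eqref{cn} allows us to replace $\int_0^1dt$ by $-\int_{\R\setminus[0,1]}dt$. Both terms are then bounded by
\[
C\int_0^\infty\frac{(\tau^{2\gamma}\wedge1)\,n^{2-2H}}{(1+n\tau)^\beta}\,d\tau\le C(n^{1-2H-2\gamma}+n^{2-2H-\beta})\log n .
\]
Finally, $2-2H-\beta<-1/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{weak}]
Let $\eta>0$ be small. By \eqref{tail}, Lemma \ref{flow} and Proposition \ref{couple}, replacing $X(n)$ by $X^{(-n_*)}$ changes $\E\Psi$ by $O(n^{C\eta-1})$.

For $-n_*\le j<n$, write $X^{(j)}=Z+h_j\xi_j$ and $X^{(j+1)}=Z+h_jg_j$, with $Z$ independent of $(\xi_j,g_j)$. By \eqref{Mcomp}, \eqref{hj} and Proposition \ref{couple}, $\PP(M(Z)>n^\eta)=O(n^{-\infty})$ uniformly in $j$. On the complementary event, expand $v\mapsto\Psi(Z+h_jv)$ to second order at $0$. The Taylor polynomial has the same expectation at $\xi_j$ and at $g_j$. By Lemma \ref{spike}, the remainder is at most $n^{C\eta}\ve_j|v|^3$ for $|v|\le n^{1/4}$. Larger values of $v$ contribute $O(n^{-\infty})$ by \eqref{xi}. There are polynomially many $j$, so
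\[
|\E\Psi(X(n))-\E\Psi(G(n))|\le Cn^{C\eta}(n^{-1/2}+n^{1-3H-\gamma})\log n .
\]
Proposition \ref{couple} shows that $\E\Psi(G(m))\to\E[f(y_1)]$ as $m\to\infty$. It remains to sum Lemma \ref{doubling} over $n,2n,4n,\dots$, and to take $\gamma$ close to $\bar H$ and then $\eta$ close to $0$.
\end{proof}

\section{Laplace transform of the Malliavin derivative}

This section concerns only the limit equation. With $\phi$ as in \eqref{DF}, put
\[
\cL(z)=\int_0^1e^{-zs}\phi^w_s\,ds,\qquad
\Delta(Q)=\inf_{\omega\in\R^\ell,\,|\omega|=1}\ \sup_{0\le z\le Q}|\omega^\top\cL(z)| .
\]

\begin{proposition}\label{nondeg}
{\rm (i)}~If the Malliavin matrix of $y_1$ is a.s.\ invertible, then $\Delta(1)>0$ a.s.\\
{\rm (ii)}~Under {\rm (H)}, $\PP(\Delta(Q)<1/Q)=O(Q^{-\infty})$ as $Q\to\infty$.
\end{proposition}

Like the proof of H\"ormander's theorem in \cite{ks}, the proof of (ii) starts from a Taylor expansion at time $0$. One time scale yields only a small power of $Q$. We obtain arbitrary powers by using many scales at once.

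\begin{proof}
If $\Delta(1)=0$, then $\omega^\top\cL$ vanishes on $[0,1]$ for some unit vector $\omega$. Hence $\omega^\top\phi^w\equiv0$, and the Malliavin matrix is singular by \eqref{DF}. This proves (i).

We turn to (ii). Choose $r$ such that words of length at most $r$ suffice in (H). Choose $\nu\ge r$ with $\gamma(\nu+1)/4\ge2r+3$. Below, $I$ runs over the words of length at most $\nu$. Let $m_0$ be their number, and let $D_0\ge1$ be the total number of non-zero letters in all of them. Let $S^I_s(x)$ be the iterated integral over $[0,s]$ of $(x^0,x)$, where $x^0_t=t$, and put $S^\emptyset=1$. Define the $m_0\times m_0$ matrix
\[
\mathsf A_R(x)=\Bigl(\int_0^Re^{-z_ks}S^I_s(x)\,ds\Bigr)_{k,I}.
\]

\emph{Step 1.} There are $h\in C_c^\infty((0,\infty),\R^d)$ and $z_1,\dots,z_{m_0}\in[1,2]$ with $\det\mathsf A_\infty(h)\ne0$.

Indeed, the truncated signatures of time-augmented piecewise linear paths span a subalgebra of the truncated tensor algebra. It contains $\exp(t(\be_0+v))$ for all $t>0$ and $v\in\R^d$, where $\be_0$ is the time direction. Hence it contains $1$ and all generators, and is the whole algebra. Signatures are invertible. So any such path can be prolonged so that its signature leaves a given proper subspace.

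By induction we find one path whose signatures at $m_0$ times are linearly independent. This property survives a small perturbation in variation norm, and it does not involve the path after the last of these times. So it holds for some $h\in C_c^\infty$. The functions $S^I_\cdot(h)$ are then linearly independent and of polynomial growth. Their Laplace transforms are linearly independent on $[1,2]$, which gives the points $z_k$.

\emph{Step 2.} Fix $q\in\N$. For small $\tau>0$ and $1\le m\le q$ put
\[
\tau_m=\tau^{2-m/q},\qquad R=\tau^{-1/(2q)},\qquad \mathsf A^m=\mathsf A_R\bigl(\tau_m^{-H}w_{\tau_m\,\cdot}\bigr).
\]
Note that $\tau_mR\le\tau^{1/2}$. By self-similarity, all moments of $\mathsf A^m$ are bounded uniformly in $\tau$. We claim that
\begin{equation}\label{small}
\PP\bigl(|\det\mathsf A^m|<\tau\text{ for all }m\le q\bigr)\le C_q\tau^{q/D_0}.
\end{equation}

The paths $h^m=\tau_m^Hh(\cdot/\tau_m)$ have bounded Cameron-Martin norms, again by self-similarity. For small $\tau$ they have disjoint supports in $[0,1]$, and $h^{l}$ vanishes on $[0,\tau_mR]$ when $l>m$. Write $w=w'+\sum_mZ_mh^m$, where $Z$ is independent of $w'$ and is normal with covariance the inverse of the Gram matrix of $(h^m)$. By Hadamard's inequality, the density of $Z$ is bounded by $C_q$. So the probability in \eqref{small} is at most $C_q$ times the expected Lebesgue measure of
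\[
\Bigl\{u\in\R^q:\ \bigl|\det\mathsf A^m\bigl(w+\textstyle\sum_lu_lh^l\bigr)\bigr|<\tau\text{ for all }m\Bigr\}.
\]
Almost surely, Cameron-Martin shifts of $w$ act on its lift by translation. Hence the $m$-th determinant does not depend on $u_{m+1},\dots,u_q$. It is a polynomial of degree $D_0$ in $u_m$ with leading coefficient $\det\mathsf A_R(h)$, which is bounded away from $0$ for small $\tau$. The $m$-th inequality thus confines $u_m$ to a set of measure at most $C\tau^{1/D_0}$. Integrating in the order $u_q,\dots,u_1$ proves \eqref{small}.

\emph{Step 3.} Outside an event of probability $C_q\tau^{q/D_0}$ we have $M(w)\le\tau^{-\gamma/4}$ and $\sup_s|K_s|\le\tau^{-1}$, and there is $m$ with $|\det\mathsf A^m|\ge\tau$ and $|\mathsf A^m|\le\tau^{-1/m_0}$. The least singular value of this $\mathsf A^m$ is at least $\tau^2$.

For a vector field $W$ we have $d(K_sW(y_s))=\sum_{j=0}^dK_s[V_j,W](y_s)dw^j_s$. So the Euler estimate \cite[Corollary 10.15]{fv} gives
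\[
K_sV_i(y_s)=\sum_IS^I_s(w)V_{I,i}(0)+O(\tau^{2r+3}),\qquad s\le\tau^{1/2},
\]
because $M(w)s^\gamma\le\tau^{\gamma/4}$ in this range.

Let $|\omega|=1$. Then $|J_1^\top\omega|\ge\tau$, and we put $\omega'=J_1^\top\omega/|J_1^\top\omega|$. Let $\|I\|$ be the number of zeros in $I$ plus $H$ times the number of other letters. By (H) there is $i$ such that the vector $v=(\tau_m^{\|I\|}\omega'\cdot V_{I,i}(0))_I$ has norm at least $c\tau^{2r}$. Splitting the integral at $\tau_mR$, we find
\[
\frac1{\tau_m}\int_0^1e^{-z_ks/\tau_m}\,\omega'\cdot K_sV_i(y_s)\,ds=(\mathsf A^mv)_k+O(\tau^{2r+3})+O(\tau^{-1}e^{-R}).
\]
Since $|\mathsf A^mv|\ge c\tau^{2r+2}$, we conclude that $\Delta(2\tau^{-2})\ge c\tau^{2r+5}$ for small $\tau$. Take $\tau=Q^{-1/(2r+6)}$. As $q$ is arbitrary and $r,D_0$ do not depend on it, (ii) follows.
\end{proof}

\section{Smoothing by the past}

In this section $Q=n^\eta$, where $\eta\in(0,1/100)$ is small and $n$ is large depending on $\eta$. The exponents $C$ in expressions $Q^C$ never depend on $\eta$.

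For $z\ge0$, let $l_z$ be the scalar path with slope $e^{-zk/n}$ on the $k$-th cell. Let $\cG_n$ be the set of $x\in E_n$ such that $M(x)\le Q$ and
\begin{equation}\label{good}
\inf_{|\omega|=1}\ \max_{1\le i\le d}\ \sup_{0\le z\le Q}|\omega\cdot DF(x)\la l_z\be_i\ra|\ge1/Q .
\end{equation}

\begin{lemma}\label{goodprob}
If $\eta$ is small enough, then $\PP(X(n)\notin\cG_n)\le\PP(\Delta(Q)<2d/Q)+O(n^{-\infty})$.
\end{lemma}

\begin{proof}
Use the coupling of Proposition \ref{couple}. Outside an event of probability $O(n^{-A})$, we have $M(X(n))\vee M(w)\le Q$ and $d_\gamma(X(n),w)\le n^{-c}$. Then \eqref{DF} and Lemma \ref{flow} give, for $0\le z\le Q$,
\[
|DF(X(n))\la l_z\be_i\ra-\cL(z)\be_i|\le Q^C(n^{-c}+n^{-1})\le1/Q .\qedhere
\]
\end{proof}

Our aim is the following estimate. It has no upper restriction on $|\lambda|$.

\begin{proposition}\label{decay}
Let $\ve\in(0,1)$ and $m\in\N$. If $\eta$ is small enough, then for large $n$ there is a smooth $\chi_n\colon E_n\to[0,1]$, equal to $1$ on $\cG_n$, such that
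\[
\bigl|\E\bigl[\chi_n(X(n))\,e^{\ii\lambda\cdot y(n)_1}\bigr]\bigr|\le|\lambda|^{-m}\qquad\text{for all }\lambda\in\R^\ell\text{ with }|\lambda|\ge n^\ve .
\]
\end{proposition}

We assume $\eta\le\ve$. Given $|\lambda|\ge n^\ve$, put
\[
L=\log|\lambda|,\qquad T=\max(n/Q,\,L^{20}).
\]
At frequency $\lambda$ we use the innovations $\xi_{-j}$ with $j\ge T$. Note that $\log n\le L/\ve$ and $Q\le e^L$. In particular $L$ is large.

For $\mathrm{Re}\,z>0$, let $U(z)$ be the scalar path with slope $n^{1-\alpha}a(k+z)$ on the $k$-th cell. It is holomorphic in $z$. From Definition \ref{kernel} we have $|a(z)|\le C(\mathrm{Re}\,z)^{\alpha-1}$, and
\begin{equation}\label{U}
\|U(z)\|_2\le C(\mathrm{Re}\,z/n)^{\alpha-1},\qquad
\|h_{-j}-n^{-1/2}U(j)\|_2\le Cne^{-cj}.
\end{equation}
For real $t\ge n/Q$ this gives $\|U(t)\|_2\le Q^2$ and, by Cauchy's estimate, $\|U'(t)\|_2\le Q^3/n$.

\subsection{Approximate invariance of the law}

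Fix a Schwartz function $\rho$ on $\R$ with $\int e^{\ii ts}\rho(s)ds=1$ for $|t|\le1$.

\begin{lemma}\label{key}
Let $u=U(t_0)\be_i$ with $t_0\ge T$, and put $B=QL^5$. Let $f\colon E_n\to\mathbb C$ be bounded by $1$, with Lipschitz constant at most $\exp(L^{3/2})$. Then
\[
\Bigl|\E[f(X(n))]-\E\int_\R f(X(n)+su)\,B\rho(Bs)\,ds\Bigr|\le e^{-L^2/2}.
\]
\end{lemma}

\begin{proof}
After conditioning on the other innovations and translating $f$, we may replace $X(n)$ by $Y=\sum_{j\ge T}h_{-j}\xi_{-j}$. By \eqref{U}, $\E\|Y\|_2\le CQ$. Put $R=e^{L^2}$.

\emph{Step 1: a bound on the characteristic function.} We show that, for $\theta\in E_n$,
\begin{equation}\label{char}
|\E e^{\ii\la\theta,Y\ra}|\le\exp(-cQL^6)\qquad\text{if }\|\theta\|_2\le R^2\text{ and }|\la\theta,u\ra|>B .
\end{equation}
Consider the $\mathbb C^d$-valued holomorphic function $v(z)=n^{-1/2}(\la\theta,U(z)\be_k\ra)_{k\le d}$, where the inner product is extended bilinearly. It is bounded by $e^{3L^2}$ for $\mathrm{Re}\,z\ge T/2$. On the real axis it is real and tends to $0$ at infinity. Put
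\[
\Lambda=(Q/T)^{1/2}L^5 .
\]
Since $T\ge n/Q$, we have $|v(t_0)|>\Lambda$. Since $T\ge L^{20}$, we have $\Lambda^2\le QT^{-1/2}$, which tends to $0$ as $n\to\infty$. Also $\log(1/\Lambda)\le CL$.

Let $t_*\ge t_0$ be the last real point at which $|v|=\Lambda$. Then $|v|\le\Lambda$ on $[t_*,\infty)$. Let $P$ be the Taylor polynomial of $v$ at $t_*$ of degree $k=\lceil10L^2\rceil$. Cauchy's estimates on the disc of radius $t_*/2$ give
\[
|v-P|+t_*|v'-P'|\le Ck2^{-k}e^{3L^2}\le\Lambda\qquad\text{on }[t_*,5t_*/4].
\]
So $|P|\le2\Lambda$ on this interval. Markov's inequality for polynomials shows that $|v'|\le Ck^2\Lambda/t_*$ there. Hence $\Lambda/2\le|v(j)|\le\Lambda$ for at least $cT/L^4$ integers $j\ge T$.

The coefficient of $\xi_{-j}$ in $\la\theta,Y\ra$ differs from $v(j)$ by at most $CR^2ne^{-cT}\le\Lambda/4$. By \eqref{xi}, $|\E e^{\ii \zeta\cdot\xi_0}|\le e^{-|\zeta|^2/4}$ for small $\zeta\in\R^d$. Independence now gives the bound $\exp(-c\Lambda^2T/L^4)$, which is \eqref{char}.

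\emph{Step 2: reduction of the dimension.} Divide $\{0,\dots,n-1\}$ into at most $CQ$ blocks of consecutive integers of diameter at most $T/4$. Let $\cP\subset E_n$ consist of the paths whose slope on the $k$-th cell is, within each block, a polynomial in $k$ of degree at most $2L^2$. Its dimension $d_*$ is at most $CQL^2$. Let $\Pi$ be the orthogonal projection onto $\cP$.

For $t\ge T$, expand $a(k+t)$ around the left end of each block. Cauchy's estimates on discs of radius $T/2$ give
\[
\|(1-\Pi)(U(t)\be_k)\|_2\le CR^{-1}(t/n)^{\alpha-1},\qquad 1\le k\le d.
\]
Therefore $\E\|Y-\Pi Y\|_2+\|u-\Pi u\|_2\le CQ^2/R$.

We now make three changes. We replace $Y,u$ by $\Pi Y,\Pi u$ and restrict $f$ to $\cP$. We multiply $f$ by a $1$-Lipschitz cut-off which is $1$ on the ball of radius $R$ and $0$ outside the ball of radius $2R$. Then we convolve with the normal law on $\cP$ of covariance $R^{-2}\mathrm{Id}$. Together these alter the difference to be estimated by at most $\exp(L^{3/2}+CL)/R$. The Fourier transform of the new function is bounded by $(4R)^{d_*}\exp(-\|\theta\|_2^2/(2R^2))$.

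\emph{Step 3: Fourier inversion on $\cP$.} For $\theta\in\cP$ we have $\la\theta,\Pi Y\ra=\la\theta,Y\ra$ and $\la\theta,\Pi u\ra=\la\theta,u\ra$. By the choice of $\rho$, the frequencies with $|\la\theta,u\ra|\le B$ cancel. By \eqref{char}, the other frequencies with $\|\theta\|_2\le R^2$ contribute at most
\[
(CR^3)^{d_*}\exp(-cQL^6)\le\exp(CQL^4-cQL^6).
\]
Those with $\|\theta\|_2>R^2$ contribute at most $(CR^2)^{d_*}e^{-R^2/4}$. For large $n$ the sum of all the errors is less than $e^{-L^2/2}$.
\end{proof}

\subsection{Choice of directions}

Let $\cG_n^+$ be the closed $2Q^{-C_0}$-neighborhood of $\cG_n$ in $E_n$. By Lemma \ref{flow}, each derivative $D^kF$, $k\ge1$, is bounded there by $Q^{C}$ with $C=C(k)$, as a multilinear form for the norm $\|\cdot\|_1$. We fix $C_0$ so large that \eqref{good} holds on $\cG_n^+$ with $1/(2Q)$ on the right.

\begin{lemma}\label{dir}
There are $\delta>0$ and a finite set $\cU$ of paths $U(t)\be_i$ with $t\ge T$ such that
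\[
\max_{u\in\cU}|\omega\cdot DF(x)\la u\ra|\ge\delta\qquad\text{for all }x\in\cG_n^+\text{ and }|\omega|=1 .
\]
They can be chosen as follows.
\begin{enumerate}
\item[{\rm (A)}] If $L^{20}\le n/Q$, then $\delta=Q^{-C}$, and $\cU$ is a set $\cU_0$ of at most $Q^C$ elements which does not depend on $\lambda$.
\item[{\rm (B)}] If $L^{20}>n/Q$, then $\delta=\exp(-CL^{4/5})$, and $\cU$ has at most $nd$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $x$ and $\omega$, choose $i$ and $z_0\in[0,Q]$ with $|\omega\cdot DF(x)\la l_{z_0}\be_i\ra|\ge1/(2Q)$. Put
\[
\mu_k=\int_{k/n}^{(k+1)/n}\omega\cdot\phi^x_s\be_i\,ds,\qquad \Xi(z)=\sum_{k=0}^{n-1}\mu_ke^{-zk/n}.
\]
Then $|\Xi(z_0)|\ge1/(2Q)$. The function $\Xi$ and all its derivatives are bounded on $[0,\infty)$ by $\sum_k|\mu_k|\le Q^C$. The integral representation of $a$ gives the identity
\begin{equation}\label{hankel}
\begin{aligned}
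\sum_{k}\mu_k\;\omega\cdot DF(x)\la U(T+k)\be_i\ra&=n^{1-\alpha}\sum_{k,k'}\mu_k\mu_{k'}\,a(T+k+k')\\
&=\int_0^{nx_0}\Xi(z)^2e^{-Tz/n}z^{-\alpha}\psi(z/n)\,dz .
\end{aligned}
\end{equation}
The integrand has constant sign.

Suppose that $|\Xi(z_1)|\ge\delta_1$, where $0\le z_1\le Q$, $\delta_1\le1/Q$ and $T(z_1+\delta_1)\le2n$. Then $|\Xi|\ge\delta_1/2$ on $[z_1,z_1+\delta_1Q^{-C}]$. Restricting \eqref{hankel} to this interval, we obtain
\begin{equation}\label{lower}
\max_{0\le k<n}|\omega\cdot DF(x)\la U(T+k)\be_i\ra|\ge\delta_1^C .
\end{equation}

In case (A) we have $T=n/Q$, and we take $z_1=z_0$ and $\delta_1=1/(2Q)$. Since $\|U'\|_2\le Q^3/n$, we lose at most a factor $2$ in \eqref{lower} if we move $T+k$ to a fixed grid in $[T,T+n]$ of mesh $nQ^{-C}$, with $C$ large. This grid, with all $i\le d$, defines $\cU_0$.

In case (B) we have $n\le L^{40}$ and $Q\le L^{2/5}$. We need a point $z_1$ very close to $0$. In the Taylor series of $\Xi$ at $0$, evaluated at $z_0$, the terms of order above $10Q$ sum to at most $Q^C(e/10)^{10Q}$. So there is $k\le10Q$ with $|\Xi^{(k)}(0)|\ge e^{-Q}/(4Q)$. Let $s=e^{-2Q}/T$. The $k$-th forward difference quotient of $\Xi$ at $0$ with step $s$ differs from $\Xi^{(k)}(0)$ by at most $ksQ^C\le e^{-Q}/(8Q)$. Hence some $z_1\in\{0,s,\dots,ks\}\subset[0,1/T]$ satisfies
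\[
|\Xi(z_1)|\ge(s/2)^k\frac{e^{-Q}}{8Q}\ge\exp\{-CQ(Q+\log T)\}\ge\exp(-CL^{4/5})=:\delta_1 .
\]
Now \eqref{lower} applies, and we take $\cU=\{U(T+k)\be_i:0\le k<n,\ i\le d\}$.
\end{proof}

\subsection{Proof of Proposition \ref{decay}}

Put $r=Q^{-C_0}$ and let $\mathcal B$ be an orthonormal basis of $E_n$. Let $s_u,s'_v$ be independent variables with a common smooth density supported in $[-1,1]$. Define
\[
\zeta=\frac{r}{2Q^2\,\#\cU_0}\sum_{u\in\cU_0}s_uu+\frac r{2nd}\sum_{v\in\mathcal B}s'_vv,\qquad
\chi_n(x)=\PP\bigl(\mathrm{dist}(x+\zeta,\cG_n)\le r\bigr).
\]
This function does not depend on $\lambda$. As $\|\zeta\|_2\le r$, it equals $1$ on $\cG_n$ and is supported in $\cG_n^+$. Differentiating the densities shows that it is smooth and that, for each $k$,
\begin{equation}\label{chi}
|\partial_u^k\chi_n|\le Q^C\quad(u\in\cU_0),\qquad \|D^k\chi_n\|\le n^C .
\end{equation}

Fix $\lambda$ and put $\varphi=\lambda\cdot F/|\lambda|$. Take $\cU$ and $\delta$ from Lemma \ref{dir}. Let $\vartheta\colon\R\to[0,1]$ be smooth, equal to $0$ on $[-1/2,1/2]$ and to $1$ off $(-1,1)$. Then $\chi_ne^{\ii\lambda\cdot F}=\sum_{u\in\cU}f_u$, where
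\[
f_u=\chi_n\,\frac{\vartheta(\partial_u\varphi/\delta)}{\sum_{v\in\cU}\vartheta(\partial_v\varphi/\delta)}\,e^{\ii|\lambda|\varphi}.
\]
The denominator is at least $1$ on $\cG_n^+$. So $f_u$, extended by zero, is smooth and bounded by $1$. Its Lipschitz constant is at most $e^{C_\ve L}$. By Lemma \ref{key},
\[
|\E f_u(X(n))|\le e^{-L^2/2}+\sup_{x\in E_n}\Bigl|\int_\R f_u(x+su)B\rho(Bs)\,ds\Bigr| .
\]

The last integral is a one-dimensional oscillatory integral, and $|\partial_u\varphi|\ge\delta/2$ on the support of its amplitude. Put $Z=QL$ in case (A) and $Z=\exp(L^{4/5})$ in case (B). Then $B$, $1/\delta$ and $\#\cU$ are bounded by $Z^C$. So are the derivatives of $\chi_n$ and of $\partial_v\varphi$ ($v\in\cU$) along $u$, up to order $m+2$, on $\cG_n^+$. For $\chi_n$ we use the first bound of \eqref{chi} in case (A), and the second with $n\le L^{40}$ in case (B). Integrating by parts $m+2$ times and summing over $u$, we get
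\[
\bigl|\E\bigl[\chi_n(X(n))e^{\ii\lambda\cdot y(n)_1}\bigr]\bigr|\le Z^C\bigl(e^{-L^2/2}+|\lambda|^{-m-2}\bigr).
\]
The exponent $C$ depends on $m$ but not on $\eta$. If $C\eta<\ve$ and $n$ is large, then $Z^C\le|\lambda|$ in both cases. This proves the proposition.\qed

\section{Wong-Zakai approximation in total variation}

We can now state and prove the main theorem, which contains Theorem \ref{simple}.

\begin{theorem}\label{main}
Let $H\in(1/4,1)\setminus\{1/2\}$. Let $X(n)$ be the walk associated with a fractional kernel and with innovations satisfying \eqref{xi}. Let $y$ and $y(n)$ solve \eqref{rde} and \eqref{ode}.
\begin{enumerate}
\item[{\rm (i)}] If the Malliavin matrix of $y_1$ is a.s.\ invertible, then $\TV(y(n)_1,y_1)\to0$.
\item[{\rm (ii)}] Assume {\rm (H)}, and let $0<\kappa<\min(1/2,4H-1)$. Then $\TV(y(n)_1,y_1)=O(n^{-\kappa})$. Moreover, for all $k\in\N$ and $A>0$ there are non-negative functions $p_n$ and non-negative measures $\nu_n$ such that
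\begin{gather*}
\PP(y(n)_1\in dz)=p_n(z)\,dz+\nu_n(dz),\\
\|p_n-p\|_{\Cb^k}=O(n^{-\kappa}),\qquad \nu_n(\R^\ell)=O(n^{-A}).
\end{gather*}
\item[{\rm (iii)}] In the situation of {\rm (ii)}, for every $\delta>0$,
\[
\sup_z\bigl|\E[\varphi_{n^{-\delta}}(y(n)_1-z)]-p(z)\bigr|=O(n^{-(\kappa\wedge2\delta)}).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Given $\ve$ and $m$, take $\eta$ small and $\chi_n$ as in Proposition \ref{decay}. Let $\mu_n$ and $\nu_n$ be the images under $y(n)_1$ of the measures $\chi_n(X(n))\PP$ and $(1-\chi_n(X(n)))\PP$. Let $\mu$ be the law of $y_1$, and fix $\kappa'\in(0,\kappa_H)$. By Propositions \ref{weak} and \ref{decay},
\begin{equation}\label{fourier}
\begin{aligned}
|\hat\mu_n(\lambda)+\hat\nu_n(\lambda)-\hat\mu(\lambda)|&\le C(1+|\lambda|)^4n^{-\kappa'}&&(\lambda\in\R^\ell),\\
|\hat\mu_n(\lambda)|&\le|\lambda|^{-m}&&(|\lambda|\ge n^\ve).
\end{aligned}
\end{equation}
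If $m>k+\ell$, then $\mu_n$ has a density $p_n\in\Cb^k$. By Lemma \ref{goodprob} and Proposition \ref{nondeg}, the mass of $\nu_n$ is $o(1)$ in case (i) and $O(n^{-\infty})$ in case (ii).

We start with (ii). Apply \eqref{fourier} with $\ve=\kappa'/(m+4)$ and $n=\lfloor|\lambda|^{1/\ve}\rfloor$. This shows that $\hat\mu(\lambda)=O(|\lambda|^{-m})$ for every $m$, which recovers the smoothness of $p$. For general $\ve$ and $m>k+\ell$, split the Fourier inversion formula at $|\lambda|=n^\ve$ to get
\[
\|p_n-p\|_{\Cb^k}\le Cn^{(k+\ell+4)\ve-\kappa'}+Cn^{-\ve(m-k-\ell)}.
\]
Given $\kappa''\in(\kappa,\kappa_H)$, this is $O(n^{-\kappa''})$ if we choose $\kappa'>\kappa''$, then $\ve$ small, then $m$ large. For $\theta\in(0,1)$ we have
\[
\TV(y(n)_1,y_1)\le\int(p-p_n)_+\,dz\le\|p-p_n\|_\infty^{1-\theta}\int p^\theta dz .
\]
The last integral is finite by H\"older's inequality, since $y_1$ has all moments. Taking $\theta$ small proves (ii).

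For (iii), apply (ii) with $k=2$ and $A=\ell\delta+1$, and use $\|p*\varphi_\rho-p\|_\infty\le C\rho^2$.

In case (i), $y_1$ is Malliavin smooth \cite{ina14}, so it has a density $p\in L^1$ by the Bouleau-Hirsch criterion \cite[Section 2.1]{nu}. Take $m>\ell$ and $\ve<\kappa'/(\ell+4)$. Let $\varrho$ be a function on $\R^\ell$ whose Fourier transform is smooth, compactly supported and equal to $1$ on the unit ball. With $\varrho_n=n^{\ve\ell}\varrho(n^\ve\,\cdot)$, write
\[
p_n-p=(p_n-p_n*\varrho_n)+(\mu_n+\nu_n-\mu)*\varrho_n-\nu_n*\varrho_n+(p*\varrho_n-p).
\]
The first two terms tend to $0$ uniformly by \eqref{fourier}. The last two tend to $0$ in $L^1$. Hence $(p-p_n)_+$ tends to $0$ in measure. It is dominated by $p$, so its integral tends to $0$. This proves (i).
\end{proof}

\begin{remark}
We close with comments on the sharpness and the scope of Theorem \ref{main}.

{\rm (i)}~\emph{The exponent $1/2$ is optimal.} Let $\ell=d=1$, $V_1=1$, $V_0=0$ and $\E[\xi_0^3]\ne0$. Expanding the characteristic function of $y(n)_1=\sum_jh_j(1)\xi_j$ gives
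\[
\lim_{n\to\infty}\sqrt n\,\E[\sin y(n)_1]=-\frac{c_H^3\,\E[\xi_0^3]}{6\sqrt e}\int_\R\{(1-u)_+^\alpha-(-u)_+^\alpha\}^3du .
\]
The integral is clearly positive for $\alpha>0$. For $\alpha<0$ it equals $(1+3\alpha)^{-1}-\int_0^\infty\{x^\alpha-(1+x)^\alpha\}^3dx$. This is positive because $(s-t)^3<s^3-t^3$ for $s>t>0$. Since $\E[\sin y_1]=0$, the total variation distance is at least $cn^{-1/2}$.

{\rm (ii)}~\emph{For $H<1/2$, no exponent above $4H-1$ is valid for all fractional kernels.} Let $d=2$, and let the solution consist of the driver and its L\'evy area. The vector fields are affine on $\R^3$. They extend smoothly to the sphere $S^3$ when $\R^3$ is identified with a hemisphere by central projection. So a change of coordinates and a cut-off make them $\Cb^\infty$, without affecting total variation distances.

Replacing $b_1$ by $b_1+s$ gives another fractional kernel and adds $sn^{-H}(\xi_{k-1}-\xi_{-1})$ to $X(n)_{k/n}$. The second moment of the area is a quartic polynomial in $s$, with leading coefficient
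\[
\tfrac14n^{-4H}\,\E\Bigl[\Bigl(\sum_{k=0}^{n-1}\xi_{k-1}\wedge\xi_k+\xi_{n-1}\wedge\xi_{-1}\Bigr)^2\Bigr]\ge cn^{1-4H},
\]
where $\wedge$ is the exterior product. Take the fourth difference in $s$. It shows that, for some $s\in\{0,\dots,4\}$ and infinitely many $n$, this moment differs from that of the area of $w$ by at least $cn^{1-4H}$. All moments of the area are bounded by \eqref{momX}. By H\"older's inequality, the total variation distance is therefore not $O(n^{-\kappa})$ for any $\kappa>4H-1$.

{\rm (iii)}~\emph{The role of the infinite past.} A walk built from finitely many coin tosses has a discrete law, so parts (i) and (ii) of the theorem need the whole past. Part (iii) does not. By \eqref{tail}, Lemma \ref{flow} and Proposition \ref{couple}, it remains true if the innovations before time $-n^A$ are deleted, with $A=A(\delta)$ large. Thus polynomially many coin tosses reproduce $p$ at any prescribed polynomially small scale.
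\end{remark}

\end{document}
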